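\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}

\title{A short proof of the criterion for finite F-representation type\\ of the hypersurface $f+uv$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S=K[\![x_1,\dots,x_n]\!]$, where $K$ is a field of characteristic $p>0$ with $[K:K^p]<\infty$, and let $f\in S$ be a nonzero nonunit. Alhazmy and Katzman proved, for $K$ algebraically closed and $p>2$, that $S[\![u,v]\!]/(f+uv)$ has finite F-representation type exactly when the modules $F_*^e(S/f^kS)$, for $e\geq1$ and $1\le k<p^e$, have finitely many indecomposable summands in all. We give a short proof that uses neither matrix factorizations nor Kn\"orrer periodicity and works for every such $K$. One implication is reduction modulo $(u,v)$. The other is a single short exact sequence, given by multiplication by powers of $v$. We also recover the F-signature of the hypersurface when $f$ is a monomial.
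\end{abstract}

\section{Introduction}

We fix the notation first, and then describe the result and its relation to earlier work.

\subsection{Notation}

The letter $K$ stands for a field of characteristic $p>0$ with $[K:K^p]<\infty$, and $q=p^e$ with $e\ge1$. We put $S=K[\![x_1,\dots,x_n]\!]$, write $\m$ for its maximal ideal, fix $0\ne f\in\m$, and set
\[
R=S/fS,\qquad T=S[\![u,v]\!]/(f+uv).
\]
Thus $T/(u,v)T=R$ and $T/vT=R[\![u]\!]$.

For a module $M$ over a ring of characteristic $p$, the module $F_*^e(M)$ is the group $M$ with the action $aF_*^e(m)=F_*^e(a^qm)$. The functor $F_*^e$ is exact. The $S$-module $F_*^e(S)$ is free of rank $r=[K:K^q]q^n$. For $k\le q$ the module $F_*^e(S/f^kS)$ is killed by $f$, so it is a finitely generated $R$-module. We abbreviate
\[
L_e=\bigoplus_{k=1}^{q-1}F_*^e(S/f^kS).
\]

\subsection{Outline of the paper}

Finite F-representation type (FFRT) goes back to K.~Smith and M.~Van den Bergh \cite{SV}. A Noetherian ring $A$ of characteristic $p$ has FFRT if there are finitely generated $A$-modules $M_1,\dots,M_s$ such that every $F_*^e(A)$ is a finite direct sum of copies of them.

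In his thesis \cite[Section 5.3]{A}, and with M.~Katzman in \cite[Section 5]{AK}, K.~Alhazmy characterized FFRT for $T$ in terms of the modules $F_*^e(S/f^kS)$, assuming that $K$ is algebraically closed, $p>2$ and $f\in\m^2$. That argument, the only earlier one we know, presents $F_*^e(T)$ by block matrices and reduces them by row and column operations. It then applies Eisenbud's correspondence between matrix factorizations and maximal Cohen--Macaulay modules \cite{E}, and Kn\"orrer's periodicity theorem \cite{K}.

Our proof needs none of these steps, and none of the three assumptions. Section~\ref{s:prelim} recalls two textbook facts and gives a normal form for elements of $T$. Section~\ref{s:syz} shows that $F_*^e(T)$ and $L_e$ are obtained from each other, up to free summands and multiplicity, by constructions that respect direct sums and do not depend on $e$. The characterization, Theorem~\ref{t:main}, follows in Section~\ref{s:main}. Section~\ref{s:mon}, which that proof does not use, rederives the results of \cite{A,AK} on FFRT and the F-signature of $T$ for a monomial $f$.

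Some ingredients are borrowed. The $\Z/q\Z$-grading is the one used in \cite[Section 5.1]{A}. Reduction modulo $(u,v)$ appears in Kn\"orrer's work \cite{K}, and the passage from an $R$-module $N$ to the $T$-module $N[\![u]\!]$ is the module form of the functor by which D.~Orlov realizes Kn\"orrer periodicity \cite[Section 2]{O}. We use no theorem from either paper. The simplification comes from the exact sequence \eqref{e:ses}, which displays $F_*^e(T)$ directly as a syzygy of $L_e[\![u]\!]$.

\section{Preliminaries}\label{s:prelim}

\subsection{General background}

Let $A$ be a complete Noetherian local ring. We use two facts about finitely generated $A$-modules.

The first is the Krull--Remak--Schmidt theorem \cite[Corollary 1.10]{LW}: such a module is a finite direct sum of indecomposable modules, and these are unique up to order and isomorphism.

The second concerns syzygies. Let $\mu(N)$ be the minimal number of generators of $N$, and let $\Omega_A(N)$ be the kernel of a surjection $A^{\mu(N)}\to N$. This kernel is well defined up to isomorphism, and $\Omega_A(N\oplus N')\cong\Omega_A(N)\oplus\Omega_A(N')$. Moreover,
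\begin{equation}\label{e:schanuel}
\text{if } 0\to M\to A^b\to N\to0 \text{ is exact, then } M\cong\Omega_A(N)\oplus A^{b-\mu(N)}.
\end{equation}
Indeed, $A^b$ has a basis in which $\mu(N)$ elements map to generators of $N$ and the others map to zero.

For a finitely generated $R$-module $N$, we view $N[\![u]\!]$ as a finitely generated $T$-module through $T/vT=R[\![u]\!]$, and we set
\[
\Phi(N)=\Omega_T(N[\![u]\!]).
\]
Then $\Phi(N)$ is finitely generated, $\Phi(N\oplus N')\cong\Phi(N)\oplus\Phi(N')$, and $\mu(N[\![u]\!])=\mu(N)$.

\subsection{A technical lemma}

Put $w_i=u^i$ for $i\ge0$ and $w_i=v^{-i}$ for $i<0$.

\begin{lemma}\label{l:nf}
\begin{enumerate}
\item[(a)] Each element of $T$ has a unique expression as a series $\sum_{i\in\Z}s_iw_i$ with $s_i\in S$.
\item[(b)] As $S$-modules, $T/(u^q,v^q)T\cong\bigoplus_{|i|<q}S/f^{q-|i|}S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $t=uv$. Each monomial in $u,v$ is uniquely of the form $t^jw_i$, and it lies in $(u^q,v^q)$ exactly when $j+|i|\ge q$. Hence, as $S[\![t]\!]$-modules,
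\[
S[\![u,v]\!]=\prod_{i\in\Z}S[\![t]\!]\,w_i,\qquad
S[\![u,v]\!]/(u^q,v^q)\cong\bigoplus_{|i|<q}S[\![t]\!]/(t^{q-|i|}).
\]
Reduce both modulo $f+t$. Since $S$ is complete and $f\in\m$, the substitution $t\mapsto-f$ identifies $S[\![t]\!]/(f+t)$ with $S$. This gives (a) and (b).
\end{proof}

\section{The presentation of $F_*^e(T)$ as a syzygy}\label{s:syz}

\begin{proposition}\label{p:key}
For every $e\ge1$:
\begin{enumerate}
\item[(a)] $F_*^e(T)/(u,v)F_*^e(T)\cong R^r\oplus L_e\oplus L_e$ as $R$-modules;
\item[(b)] $F_*^e(T)\cong\Phi(L_e)\oplus T^{qr-\mu(L_e)}$ as $T$-modules.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The left side is $F_*^e(T/(u^q,v^q)T)$. Apply $F_*^e$ to Lemma~\ref{l:nf}(b). The term $i=0$ gives $F_*^e(S)/fF_*^e(S)\cong R^r$. The terms with $i>0$ give one copy of $L_e$, and those with $i<0$ give another.

(b) Grade $S[\![u,v]\!]$ by $\Z/q\Z$, with $S$ in degree $0$, $\deg u=1$ and $\deg v=-1$. As $f+uv$ has degree $0$, we get a grading $T=\bigoplus_{k=0}^{q-1}T_k$, where $T_k$ consists of the series $\sum s_iw_i$ supported on $i\equiv k\pmod q$. We have
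\begin{equation}\label{e:frob}
\Big(\sum_i s_iw_i\Big)^q=\sum_i s_i^qw_{qi}.
\end{equation}
So all $q$-th powers lie in $T_0$, and $F_*^e(T)=\bigoplus_kF_*^e(T_k)$ as $T$-modules.

The summand $F_*^e(T_0)$ is free of rank $r$. To see this, let $b_1,\dots,b_r$ be a basis of $S$ over its subring of $q$-th powers. Given an element of $T_0$, expand each of its coefficients in this basis. By \eqref{e:frob} and Lemma~\ref{l:nf}(a), the element is $\sum_jg_j^qb_j$ for unique $g_1,\dots,g_r\in T$.

Now let $0\le k<q$ and consider multiplication by $v^k$ from $T_k$ to $T_0$. Since $uv=-f$ in $T$, it is given by
\[
\sum_{i\ge0}a_iu^{qi+k}+\sum_{i\ge1}c_iv^{qi-k}
\;\longmapsto\;
\sum_{i\ge0}(-f)^ka_iu^{qi}+\sum_{i\ge1}c_iv^{qi}
\qquad(a_i,c_i\in S).
\]
By Lemma~\ref{l:nf}(a) this map is injective, and its cokernel is $(S/f^kS)[\![u^q]\!]$. The cokernel is killed by $v^q$, because $v^{q-k}T_0\subseteq T_k$. After applying $F_*^e$, therefore, $v$ acts on the cokernel as zero and $u$ acts as multiplication by $u^q$. The rule $F_*^e(\sum\bar a_iu^{qi})\mapsto\sum F_*^e(\bar a_i)u^i$ thus identifies it with the $T$-module $F_*^e(S/f^kS)[\![u]\!]$. We obtain exact sequences of $T$-modules
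\[
0\longrightarrow F_*^e(T_k)\longrightarrow T^r\longrightarrow F_*^e(S/f^kS)[\![u]\!]\longrightarrow0,
\]
in which the last module is zero for $k=0$. Their direct sum is
\begin{equation}\label{e:ses}
0\longrightarrow F_*^e(T)\longrightarrow T^{qr}\longrightarrow L_e[\![u]\!]\longrightarrow0,
\end{equation}
and (b) follows from \eqref{e:schanuel}.
\end{proof}

\section{For which $f$ does $T$ have FFRT?}\label{s:main}

\begin{theorem}\label{t:main}
Let $K$ be a field of characteristic $p>0$ with $[K:K^p]<\infty$, let $f$ be a nonzero nonunit of $S=K[\![x_1,\dots,x_n]\!]$, and let $R=S/fS$. The following are equivalent.
\begin{enumerate}
\item[(a)] The ring $T=S[\![u,v]\!]/(f+uv)$ has FFRT.
\item[(b)] There are indecomposable $R$-modules $N_1,\dots,N_t$ such that, for all $e\ge1$ and $1\le k<p^e$, the module $F_*^e(S/f^kS)$ is a direct sum of copies of $R,N_1,\dots,N_t$.
\end{enumerate}
\end{theorem}

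\begin{proof}
(a)$\Rightarrow$(b). Suppose that every $F_*^e(T)$ is a direct sum of copies of the finitely generated modules $M_1,\dots,M_s$. By Proposition~\ref{p:key}(a), each $F_*^e(S/f^kS)$ is a direct summand of a finite direct sum of copies of the $R$-modules $M_j/(u,v)M_j$. Let $N_1,\dots,N_t$ be the indecomposable summands of these $s$ modules. The Krull--Remak--Schmidt theorem gives (b).

(b)$\Rightarrow$(a). Discard any $N_j$ that never occurs, so that all the $N_j$ are finitely generated. Each $L_e$ is a finite direct sum of copies of $R,N_1,\dots,N_t$. By Proposition~\ref{p:key}(b), each $F_*^e(T)$ is then a finite direct sum of copies of $T,\Phi(R),\Phi(N_1),\dots,\Phi(N_t)$.
\end{proof}

\section{FFRT and the F-signature when $f$ is a monomial}\label{s:mon}

The first application was obtained in \cite[Section 5.4]{A} for algebraically closed $K$ and $p>2$.

\begin{corollary}
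If $f=x_1^{d_1}\cdots x_n^{d_n}$, then $T$ has FFRT.
\end{corollary}

\begin{proof}
The elements $F_*^e(\lambda x^\alpha)$, where $\lambda$ runs over a basis of $K$ over $K^q$ and $0\le\alpha_j<q$, form an $S$-basis of $F_*^e(S)$. A monomial $x^{q\gamma+\alpha}$ is divisible by $f^k$ exactly when $\gamma_j\ge c_j$ for all $j$, where $c_j=\lceil(kd_j-\alpha_j)/q\rceil$. So $F_*^e(f^kS)$ is the direct sum of the submodules $Sx^cF_*^e(\lambda x^\alpha)$, with $c$ depending on $\alpha$. For $1\le k<q$ we have $0\le c_j\le d_j$. Hence $F_*^e(S/f^kS)$ is a direct sum of cyclic modules $S/x^cS$ with $x^c$ dividing $f$. There are finitely many of these, and Theorem~\ref{t:main} applies.
\end{proof}

Write $\sharp(M,A)$ for the largest rank of a free summand of an $A$-module $M$, and $\ell$ for length. Since $\dim T=n+1$, the F-signature of $T$ \cite{HL,Tu} is
\[
\mathbb S(T)=\lim_{e\to\infty}\frac{\sharp(F_*^e(T),T)}{[K:K^q]\,q^{n+1}}.
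\]
The next statement holds for arbitrary $f$. It is a form of the count of free summands in \cite[Section 5.1]{A}.

\begin{proposition}\label{p:free}
$\displaystyle \sharp(F_*^e(T),T)=[K:K^q]\Big(q^n+2\sum_{k=1}^{q-1}\ell\big(S/(\m^{[q]}:f^k)\big)\Big)$.
\end{proposition}

\begin{proof}
Put $a=\sharp(L_e,R)$. Applying $F_*^e$ to the exact sequences
\[
0\to S/f^{q-k}S\xrightarrow{\,f^k\,}S/f^qS\to S/f^kS\to0\qquad(1\le k<q)
\]
and summing gives an exact sequence $0\to L_e\to R^{(q-1)r}\to L_e\to0$. The ring $R$ is Gorenstein and $L_e$ is maximal Cohen--Macaulay, so $\Ext^1_R(L_e,R)=0$ \cite[Theorem 3.3.10]{BH}. Every map $\Omega_R(L_e)\to R$ therefore extends to $R^{\mu(L_e)}$. It cannot be surjective, because $\Omega_R(L_e)\subseteq\m R^{\mu(L_e)}$. Thus $\Omega_R(L_e)$ has no nonzero free summand, and \eqref{e:schanuel} gives $a=(q-1)r-\mu(L_e)$.

Proposition~\ref{p:key}(a) shows that $\sharp(F_*^e(T),T)\le r+2a$. Since $\Phi(R)=vT\cong T$, Proposition~\ref{p:key}(b) shows that $\sharp(F_*^e(T),T)\ge a+qr-\mu(L_e)=r+2a$. So equality holds. Finally, $a$ is the sum over $1\le k<q$ of the numbers
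\begin{align*}
r-\mu(F_*^e(S/f^kS))&=[K:K^q]\Big(q^n-\ell\big(S/(\m^{[q]}+f^kS)\big)\Big)\\
&=[K:K^q]\,\ell\big(S/(\m^{[q]}:f^k)\big).\qedhere
\end{align*}
\end{proof}

This yields the formula of \cite[Section 6.1]{A}.

\begin{corollary}
Let $f=x_1^{d_1}\cdots x_n^{d_n}$ and $d=\max_jd_j$. Then
\[
\mathbb S(T)=2\int_0^{1/d}\prod_{j=1}^n(1-d_jz)\,\mathrm dz=\frac{2}{d^{n+1}}\sum_{s=0}^{n-1}\frac{W_s}{n-s+1},
\]
where $W_s$ is the sum of $\prod_{j\in J}(d-d_j)\prod_{j\notin J}d_j$ over the $s$-element subsets $J$ of $\{1,\dots,n\}$.
\end{corollary}

\begin{proof}
The length of $S/(\m^{[q]}:f^k)$ is $\prod_j(q-kd_j)$ if $kd<q$, and is zero otherwise. After division by $[K:K^q]q^{n+1}$, the formula in Proposition~\ref{p:free} becomes $1/q$ plus a Riemann sum for the middle expression. This proves the first equality. The substitution $z=(1-y)/d$ turns that expression into
\[
\frac{2}{d^{n+1}}\int_0^1\prod_{j=1}^n(d-d_j+d_jy)\,\mathrm dy.
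\]
The integrand is $\sum_{s=0}^nW_sy^{n-s}$, and $W_n=0$.
\end{proof}

\end{document}
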